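\documentclass[reqno,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\xh}{\hat{x}}
\newcommand{\yh}{\hat{y}}
\newcommand{\zh}{\hat{z}}
\newcommand{\wh}{\hat{w}}

\begin{document}
\title{$U(1)$ charges and multiplicities for sections of elliptic fibrations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a rational section of a Weierstrass fibration near a point of
codimension two in the base. We relate the multiplicities of its coordinates to
the self-intersection of a compact cycle on a nearby elliptic surface. At a
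minimal point this is, up to sign, the squared length of the vector of $U(1)$
charges in an ADE root system. We deduce the formulas proposed by Raghuram and
Turner \cite{RT} for charged matter of multiplicity one, show that they can fail
in every higher multiplicity, and give a corrected formula that always holds.
\end{abstract}

\section{Introduction}\label{sec:intro}

In F-theory, the matter at a codimension two point of an elliptic fibration is
labelled by a representation of the nonabelian gauge algebra and by $U(1)$
charges. Following Katz and Vafa \cite{KV}, one can usually read off the
representation from orders of vanishing in the Weierstrass equation. The charges
are intersection numbers of rational sections with curves in a resolution
\cite{MP}, and the singularity type does not determine them. Extending an
observation of Raghuram \cite{Rag}, Raghuram and Turner \cite{RT} proposed
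formulas that recover the charges from the orders of vanishing of the section.
They checked these in many examples and compared them with Stange's valuations of
division polynomials \cite{Stange}. They left open the problem of proving the
formulas and of finding their range of validity \cite[\S 1]{RT}. In this paper we
solve this problem.

Let $(B,p)$ be a germ of a smooth complex surface. (For a base of higher
dimension, take a general transverse slice to the codimension two locus.) Let
$W\to B$ be the Weierstrass fibration
\[
y^2=x^3+fx+g,\qquad \Delta=4f^3+27g^2\not\equiv 0,
\]
with zero section $O$. We assume that there is no curve along which $f$ and $g$
vanish to orders at least $4$ and $6$. A rational section $P\neq O$ can be
written as $P=(\xh/\zh^2,\,\yh/\zh^3)$, where $\xh,\yh,\zh\in\O_{B,p}$ and
$\xh,\zh$ are coprime. Put $\wh=3\xh^2+f\zh^4$. We write $\ord$ for the
multiplicity at $p$, with $\ord 0=\infty$, and we set
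\[
k=\min\left(\lfloor \ord f/4\rfloor,\ \lfloor \ord g/6\rfloor\right).
\]
The point $p$ is \emph{minimal} if $k=0$.

Choose coordinates $(s,t)$ centered at $p$ such that the line $t=0$ has general
direction. We take $B$ to be a small bidisc $D\times U$, with $s\in D$ and
$t\in U$. Let $S_t$ be the smooth relatively minimal elliptic surface obtained by
restricting $W$ to $C_t=D\times\{t\}$. The \emph{type} of $p$ is the Kodaira type
of the fiber of $S_0$ over $p$. The fiber components disjoint from $O$ span a
root lattice, which we denote by $H$ for $S_0$, and by $G$ for $S_t$ with
$t\neq0$. Let $d_H$ and $d_G$ be the determinants of their Cartan matrices.

At each fiber a section has a correction term \cite{Shioda}. It is zero if the
section meets the identity component, and otherwise it is the diagonal entry of
the inverse Cartan matrix at the component that is met. Let $T_H(P)$ be the
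correction term of $P$ on $S_0$, and let $T_G(P)$ be the sum of its correction
terms on $S_t$. The table below lists the nonzero values of $T_H$, together with
the triples $\tau_H$ of \cite[Table 1]{RT}. On the identity component
$\tau_H=(0,0,0)$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|c|c|}
\hline
type & $H$ & component & $T_H$ & $\tau_H$\\ \hline
$I_n$ & $A_{n-1}$ & $\pm\mu$, $\,1\le\mu\le n/2$ & $\mu(n-\mu)/n$ & $(0,\mu,\mu)$\\ \hline
$III$ & $A_1$ & & $1/2$ & $(1,1,1)$\\ \hline
$IV$ & $A_2$ & & $2/3$ & $(1,1,2)$\\ \hline
$I^*_{n-4}$ & $D_n$ & near & $1$ & $(1,2,2)$\\ \hline
$I^*_{n-4}$ & $D_n$ & far & $n/4$ & $(1,\lfloor n/2\rfloor,\lceil n/2\rceil)$\\ \hline
$IV^*$ & $E_6$ & & $4/3$ & $(2,2,3)$\\ \hline
$III^*$ & $E_7$ & & $3/2$ & $(2,3,3)$\\ \hline
\end{tabular}
\end{center}
Raghuram and Turner consider a minimal point with a simply laced gauge algebra
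and a \emph{rank one enhancement}, that is,
$\operatorname{rank}H=\operatorname{rank}G+1$. For matter of charge $q$ they
propose \cite[(2.15), (2.16)]{RT}
\begin{gather}
2\ord\zh=\frac{d_G}{d_H}\,q^2+T_G(P)-T_H(P),\label{equ:RT1}\\
(\ord\xh,\ \ord\yh,\ \ord\wh)=(2,3,4)\ord\zh+\tau_H(P).\label{equ:RT2}
\end{gather}

Our first result holds at every point, minimal or not. For $t\ne0$, let
$\sigma(P)=P-O+\Phi$ be the Shioda divisor on $S_t$. Here $\Phi$ is the unique
rational combination of fiber components disjoint from $O$ for which $\sigma(P)$
has degree zero on every fiber component.

\begin{thm}\label{thm:cycle}
For small $t\neq0$ there is a class $\gamma\in H_2(S_t,\Q)$ such that
$\gamma\cdot\alpha=\sigma(P)\cdot\alpha$ for all $\alpha\in H_2(S_t,\Q)$. The
number $j(P)=-\gamma^2$ does not depend on the choice of $\gamma$, and
\[
\min\left(\ord\xh,\ 2\ord\zh+2k\right)=j(P)+T_G(P)-T_H(P).
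\]
\end{thm}

This theorem is proven in \S~\ref{sec:cycle}. The proof identifies $j(P)$ with a
height jump in the sense of Hain \cite{Hain}. Height jumps were computed for
semistable curves by Biesel, Holmes and de Jong \cite{BHdJ}, and related to a
pairing on local intersection cohomology by Brosnan and Pearlstein \cite{BP}. Our
computation is a local analogue of the topological description of heights by Cox
and Zucker \cite{CZ}. It needs no assumption on the fibers or on the
discriminant.

Suppose now that $p$ is minimal, so that $W$ has compound Du Val singularities.
Let $X\to W$ be a projective crepant birational morphism, where $X$ is terminal
and $P$ and the exceptional divisors are $\Q$-Cartier on $X$. For example, $X$
may be a crepant resolution or a $\Q$-factorial terminalization. The Shioda
divisors on the surfaces $S_t$ are the restrictions of a $\Q$-divisor on $X$,
again denoted by $\sigma(P)$. Its degree on a compact curve is the \emph{charge}
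of that curve. There is a natural map $S_0\to X$ (see \S~\ref{sec:charges}), so
every $\alpha\in H$ has a charge $q(\alpha)$.

\begin{thm}\label{thm:charges}
Let $p$ be minimal, with $H\ne0$. Let $\alpha_1,\dots,\alpha_r$ be the simple
roots of $H$, let $R^+$ be the set of positive roots, $A$ the Cartan matrix, and
$h$ the Coxeter number. Then
\[
j(P)=\sum_{a,b}(A^{-1})_{ab}\,q(\alpha_a)q(\alpha_b)
=\frac1h\sum_{\alpha\in R^+}q(\alpha)^2 .
\]
For a rank one enhancement we have $H/G\cong\Z$, and if $q$ is the charge of a
generator then
\[
\min\left(\ord\xh,\ 2\ord\zh\right)=\frac{d_G}{d_H}\,q^2+T_G(P)-T_H(P).
\]
\end{thm}

\begin{cor}
At any rank one enhancement, \eqref{equ:RT1} holds if and only if
$\ord\xh\ge2\ord\zh$.
\end{cor}

Theorem~\ref{thm:charges} allows gauge algebras that are not simply laced,
arbitrary representations, and terminal singularities. Its first formula also
covers enhancements of higher rank.

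We say that the gauge algebra is \emph{simply laced at $p$} if the curves
spanning $G$ lie on distinct exceptional divisors of $X\to W$. This is the case
when the branches of $\Delta$ with reducible fibers are smooth and their fibers
are split. For a rank one enhancement with $q\neq0$, we will see that $X$ is then
smooth, and that the charged exceptional curves over $p$ all have the same width
$m$ in the sense of Reid \cite[\S 5]{Reid}. The integer $m$ is the multiplicity
of the matter. It equals $1$ exactly when these curves have normal bundle
$\O(-1)\oplus\O(-1)$.

\begin{thm}\label{thm:RT}
Let $p$ be a minimal point with a rank one enhancement. Suppose that the gauge
algebra is simply laced at $p$ and that $q\ne0$.
\begin{enumerate}
\item[(i)] There is an integer $\delta$ with $0\le\delta\le m-1$ such that
\[
2\ord\zh=\frac{d_G}{d_H}\,q^2+T_G(P)-T_H(P)+2\delta .
\]
Every such pair $(m,\delta)$ occurs. In particular \eqref{equ:RT1} holds when
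$m=1$, and it can fail for each $m\geq2$.
\item[(ii)] Let $m=1$, and suppose that the type of $p$ is not $III$ or $IV$. In
types $I_0^*$, $IV^*$ and $III^*$, suppose that $(\ord f,\ord g)$ has its generic
value $(2,3)$, $(3,4)$ and $(3,5)$, respectively. Then \eqref{equ:RT2} holds.
\end{enumerate}
\end{thm}

Points of types $III$ and $IV$ are not among the enhancements listed in
\cite[\S 1]{RT}, and we give examples of both where \eqref{equ:RT2} fails with
$m=1$. Theorems \ref{thm:charges} and \ref{thm:RT} are proven in
\S~\ref{sec:charges} and \S~\ref{sec:RT}.

\section{Proof of Theorem \ref{thm:cycle}}\label{sec:cycle}

Fix a positive integer $N$ divisible by $12$, $d_G$ and $d_H$. The section $NP$
meets the identity component of every fiber of $S_0$ and of $S_t$.

Our arguments involve only finitely many multiples of $P$ and finitely many
nonzero meromorphic functions on $B$. By a general direction we mean one that is
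not tangent to the zeros or poles of these functions, and at which the sections
involved are holomorphic on the blow-up of $p$. This excludes finitely many
directions. For each of these functions, $\ord$ is the order in $s$ of the
restriction to $C_0$. We freely shrink $D$, and then $U$, so that everything is
defined near $\overline D\times U$, the only zeros and poles on $\overline{C}_0$
are at $p$, and there are none on $\partial D\times U$. For $t\ne0$ the
Weierstrass equation is then minimal at every point of $C_t$.

Let $\delta(P)$ be the intersection multiplicity of $P$ and $O$ on $S_0$ over
$p$. A minimal equation on $C_0$ has coordinates $x/s^{2k}$ and $y/s^{3k}$, so
\begin{equation}\label{equ:delta}
\delta(P)=\max\left(0,\ k+\ord\zh-\tfrac12\ord\xh\right).
\end{equation}
Thus the formula in Theorem~\ref{thm:cycle} says that $j(P)$ is equal to
\[
J(P)=2\ord\zh+2k-2\delta(P)-T_G(P)+T_H(P).
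\]

\begin{lem}\label{lem:quadratic}
If $nP\ne O$, then $J(nP)=n^2J(P)$.
\end{lem}

\begin{proof}
We use two standard properties of N\'eron's local height $\lambda$ at a point of
a smooth curve, with valuation $v$. For any Weierstrass equation, with division
polynomials $\psi_n$,
\begin{align*}
\lambda(nP)&=n^2\lambda(P)+v(\psi_n(P))-\tfrac{1}{12}(n^2-1)v(\Delta),\\
\lambda(P)&=(P\cdot O)-\tfrac12T(P)+\tfrac1{12}v(\Delta_{\min}).
\end{align*}
Here the local intersection number $(P\cdot O)$ and the correction term $T(P)$
are taken on the relatively minimal model. See
\cite[Chapter VI and Exercise 6.4]{Sil2} and \cite[\S 5]{Sil1}, and also
\cite{NV}. Hence $\Lambda=2\lambda-v(\Delta)/6$ satisfies
\begin{equation}\label{equ:local-height}
\Lambda(nP)=n^2\Lambda(P)+2v(\psi_n(P)).
\end{equation}

At the point $p$ of $C_0$ we have $\Lambda(P)=2\delta(P)-T_H(P)-2k$. On $C_t$ the
equation is minimal and $\xh,\zh$ have no common zero, so $P$ meets $O$ at the
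zeros of $\zh$, with the same multiplicities. Therefore the sum of $\Lambda(P)$
over the points of $C_t$ is $2\ord\zh-T_G(P)$, and $J(P)$ is this sum minus the
value at $p$. By the argument principle, the sum of the orders of $\psi_n(P)$ on
$C_t$ is its order on $C_0$ at $p$. The lemma now follows from
\eqref{equ:local-height}.
\end{proof}

\begin{lem}\label{lem:linear}
For all $n$ and all $\alpha\in H_2(S_t,\Q)$ we have
$\sigma(nP)\cdot\alpha=n\,\sigma(P)\cdot\alpha$, where $\sigma(O)=0$.
\end{lem}

\begin{proof}
By the group law, $\sigma(nP)-n\sigma(P)$ is $\Q$-linearly equivalent to a
vertical divisor. This divisor has degree zero on every fiber component, so it is
a combination of whole fibers. These are principal divisors.
\end{proof}

Suppose that $P$ is torsion, of order $n$. By Lemma~\ref{lem:linear} we can take
$\gamma=0$, and Lemma~\ref{lem:quadratic} gives $J(P)=(n+1)^2J(P)$, so $J(P)=0$.
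From now on we assume that $P$ has infinite order, and we put $Q=NP$.

Let $W^\circ\subset W$ be the set of smooth points of fibers, which is a family
of connected groups over $B$. Let
\[
\Exp\colon B\times\C\to W^\circ
\]
be the fiberwise exponential map, normalized so that $dx/y$ pulls back to
$d\zeta$ on each fiber, where $\zeta$ is the coordinate on $\C$. It is a
surjective local biholomorphism. We call the nonzero elements of its kernel over
a point of $B$ the \emph{periods} at that point.

\begin{lem}\label{lem:log}
There is a nowhere vanishing holomorphic function $\zeta(s,t)$ near
$\partial D\times U$ such that $Q=\Exp(\zeta)$ and the segment $[-\zeta,\zeta]$
contains no period. For each $t$, the winding number of $\zeta$ along
$\partial D$ is $\delta(Q)-k$.
\end{lem}

\begin{proof}
Let $\Exp'$ be the exponential map of the minimal equation on $C_0$. Since $Q$
meets the identity component, near $p$ we can write $Q|_{C_0}=\Exp'(\zeta')$ with
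$\zeta'$ holomorphic. Choose $\zeta'(0)$ of least modulus. Then $\zeta'$ has order
$\delta(Q)$ at $s=0$, and the segment $[-\zeta'(0),\zeta'(0)]$ contains no period
of $\Exp'$. Because $\Exp'$ is a local biholomorphism, its periods form a closed
subset of $C_0\times\C$. So the segment $[-\zeta'(s),\zeta'(s)]$ contains no
period for small $s$ either.

For $s\neq0$ we have $Q|_{C_0}=\Exp(s^{-k}\zeta')$. After shrinking $D$, the
function $s^{-k}\zeta'$ has the required properties on $\partial D\times\{0\}$.
Near this circle $Q$ is holomorphic and $\Exp$ is a covering map. The function
therefore extends to a logarithm of $Q$ near $\partial D\times U$, and the
properties persist when $U$ is small.
\end{proof}

Let $\Gamma_t\subset S_t$ be the cylinder parametrized by
$\Exp(\rho\,\zeta(s,t))$, for $\rho\in[0,1]$ and $s\in\partial D$. We orient it
so that its boundary is $Q(\partial D)-O(\partial D)$. Then
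\begin{equation}\label{equ:cycle}
\gamma_t=Q(\overline D)-O(\overline D)-\Gamma_t
\end{equation}
is a compact $2$-cycle. Here we regard $S_t$ as a surface over a slightly larger
disc.

\begin{lem}\label{lem:square}
For $t\neq0$ we have $\gamma_t\cdot\alpha=\sigma(Q)\cdot\alpha$ for all
$\alpha\in H_2(S_t,\Q)$, and $\gamma_t^2=-J(Q)$.
\end{lem}

\begin{proof}
Every class $\alpha$ has a representative lying over the interior of $D$, and
such a representative misses $\Gamma_t$. Since $\sigma(Q)=Q-O$, the first
statement follows.

To compute $\gamma_t^2$ we move $\gamma_t$ along the fibers. Extend
$i\zeta(\cdot,t)$ from a neighborhood of $\partial D$ to a $C^\infty$ function
$a$ on the disc. For small $\epsilon>0$, consider the $C^\infty$ section
$R=\Exp(\epsilon a)$. The fiberwise vector field dual to $dx/y$ is holomorphic on
$S_t$, since up to sign it is the Hamiltonian vector field of $s$ for the nowhere
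vanishing form
\[
\Omega_t=ds\wedge dx/y .
\]
Its flow for the complex time $\epsilon a(s)$ is translation by $R$. This
translation is therefore a diffeomorphism of $S_t$ isotopic to the identity. Let
$\gamma_t'$ be the image of $\gamma_t$.

By Lemma~\ref{lem:log} and compactness, if $\epsilon$ is small then
$(\rho+i\epsilon')\zeta$ is not a period for any $s\in\partial D$,
$\rho\in[-1,1]$ and $\epsilon'\in[-\epsilon,\epsilon]$. It is zero only when
$\rho=\epsilon'=0$. Hence $\gamma_t$ and $\gamma_t'$ are disjoint over
$\partial D$. Writing $Q'$ for the translate of $Q$ by $R$, we get
\[
\gamma_t^2=Q\cdot Q'+O\cdot R-Q\cdot R-O\cdot Q' ,
\]
where the intersections are counted over $D$.

Translation by $-Q$ gives $Q\cdot Q'=O\cdot R$. For small $\epsilon$ the section
$R$ meets $O$ only at the zeros of $a$. So $O\cdot R$ is the winding number of
$a$ along $\partial D$, which is $\delta(Q)-k$. Letting $\epsilon$ decrease to
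$0$ deforms the pairs $(Q,R)$ and $(O,Q')$ to $(Q,O)$ and $(O,Q)$, with no
intersections over $\partial D$. Thus
\[
\gamma_t^2=2(\delta(Q)-k)-2\,Q\cdot O .
\]
Now $Q\cdot O$ is the multiplicity of the coordinate $\zh$ of $Q$, and
$T_G(Q)=T_H(Q)=0$. So the right hand side is $-J(Q)$.
\end{proof}

By Lemmas \ref{lem:quadratic}, \ref{lem:linear} and \ref{lem:square}, the class
$\gamma=\gamma_t/N$ represents $\sigma(P)$ and satisfies $-\gamma^2=J(P)$. If
$\gamma'$ is another class representing $\sigma(P)$, then
$\gamma^2=\gamma\cdot\gamma'=\gamma'^2$. This completes the proof of
Theorem~\ref{thm:cycle}.

For a non-minimal example, let $f$ and $g$ be homogeneous of degrees $4$ and $6$,
and let $P$ come from a section of the rational elliptic surface that they
define. Then $k=1$ and $T_H=0$, and the theorem gives $j(P)=2+2\ord\zh-T_G(P)$.
This is the height of that section \cite[Theorem 8.6]{Shioda}.

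\section{Charges}\label{sec:charges}

For the rest of the paper $p$ is minimal. Let $W_t$ and $X_t$ be the fibers of
$W$ and $X$ over $t\in U$. For small $t\neq0$ we have $X_t=S_t$. The surface
$W_0$ has at worst a Du Val singularity, of type $H$. By
\cite[Theorem 1.14]{Reid}, the surface $X_0$ is normal and the minimal resolution
of $W_0$ factors as
\[
S_0\to X_0\to W_0 .
\]
This is the map $S_0\to X$ of \S~\ref{sec:intro}. Simple roots that it contracts
have charge zero.

We use the following facts on deformations of a Du Val singularity
\cite{Brieskorn,KM}. The base of the versal deformation is the quotient of the
Cartan algebra $\mathfrak h$ by the Weyl group. A deformation has a simultaneous
resolution exactly when its classifying map lifts to $\mathfrak h$. The
exceptional curves over a point of $\mathfrak h$ form a basis of the system of
roots vanishing at that point. In particular they span a primitive sublattice of
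the root lattice.

\begin{proof}[Proof of Theorem \ref{thm:charges}]
After a finite base change of $U$, the family $X\to U$ has a simultaneous
resolution, with central fiber $S_0$. This family is differentiably trivial, so
there is an isometry
\[
H_2(S_t,\Z)\cong H_2(S_0,\Z)=\Z F\oplus H ,
\]
where $F$ is the class of a fiber and the intersection matrix on $H$ is $-A$. The
summand $H$ consists of the classes having degree zero against $O$. It contains
$G$ as a primitive sublattice.

The divisor $\sigma(P)$ is $\Q$-Cartier on $X$, so the isometry preserves degrees
against it. These degrees are $0$ on $F$ and $q(\alpha)$ on $\alpha\in H$. In
Theorem~\ref{thm:cycle} we can therefore take
\[
\gamma=-\sum_{a,b}(A^{-1})_{ab}\,q(\alpha_b)\,\alpha_a ,
\]
which gives the first expression for $j(P)$. The second follows from the identity
$\sum_{\alpha\in R^+}(u,\alpha)^2=h\,(u,u)$, valid for every vector $u$ in the
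span of an irreducible ADE root system.

Suppose that the enhancement has rank one. Since $G$ is primitive,
$H=G\oplus\Z\alpha$ as a group, for some $\alpha$. The component of $\alpha$
orthogonal to $G$ has squared length $d_H/d_G$. The charge vanishes on $G$ and
takes the value $q$ on $\alpha$, so its squared length is $j(P)=q^2d_G/d_H$. Now
apply Theorem~\ref{thm:cycle}.
\end{proof}

The roots mapping to a generator of $H/G$ are the weights of the representation
of charge $q$. The coefficients for the usual representations are as follows.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|c|c|}
\hline
$G\subset H$ & representation & $d_G/d_H$\\ \hline
$0\subset A_1$ & singlet & $1/2$\\ \hline
$A_{n-1}\subset A_n$ & fundamental & $n/(n+1)$\\ \hline
$A_{n-1}\subset D_n$ & $\Lambda^2$ & $n/4$\\ \hline
$A_{n-1}\subset E_n$ & $\Lambda^3$ & $n/(9-n)$\\ \hline
$D_n\subset D_{n+1}$ & vector & $1$\\ \hline
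$D_{n-1}\subset E_n$ & spinor & $4/(9-n)$\\ \hline
$E_6\subset E_7$ & $\mathbf{27}$ & $3/2$\\ \hline
$E_7\subset E_8$ & $\mathbf{56}$ & $2$\\ \hline
\end{tabular}
\end{center}

For an enhancement of higher rank, consider $y^2=x^3-s^2x+t^2$. The origin has
type $IV$, with $G=0$ and $H=A_2$. A small resolution has two exceptional curves.
If their charges are $q_1$ and $q_2$, then
$j(P)=\frac23(q_1^2+q_1q_2+q_2^2)$. Since $T_H$ is $0$ or $2/3$, we obtain
\[
\min(\ord\xh,\ 2\ord\zh)=2\left\lfloor\frac{q_1^2+q_1q_2+q_2^2}{3}\right\rfloor .
\]

\section{Proof of Theorem \ref{thm:RT}}\label{sec:RT}

We assume the hypotheses of Theorem~\ref{thm:RT}. Since $q\neq0$, the section $P$
has infinite order. By Theorem~\ref{thm:charges} and \eqref{equ:delta}, the
formula in (i) holds with $\delta=\delta(P)$. We bound $\delta(P)$ by computing
\[
\Pi(t)=\int_{\gamma_t}\Omega_t
\]
in two ways, where $\gamma_t$ is the cycle \eqref{equ:cycle}.

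\begin{lem}\label{lem:width}
The map $X\to U$ is a submersion with central fiber $S_0$. The charged
exceptional curves over $p$ all have the same width $m$, and $\Pi$ vanishes to
order exactly $m$ at $t=0$.
\end{lem}

\begin{proof}
The exceptional divisors of $X\to W$ and the divisor $\sigma(P)$ define linear
functions on $H\otimes\Q$. Since the gauge algebra is simply laced at $p$, those
defined by the exceptional divisors restrict to a basis of the dual of
$G\otimes\Q$. The one defined by $\sigma(P)$ is nonzero and vanishes on $G$.
Together they span the dual of $H\otimes\Q$. All of them vanish on any simple
root contracted by $S_0\to X_0$, so no root is contracted. Thus $X_0=S_0$, and
$X\to U$ is a submersion after shrinking $U$.

Let $E\subset S_0$ be an exceptional curve of nonzero charge. It is a
$(-2)$-curve, and it does not deform to $S_t$, because $\sigma(P)$ has degree
zero on all compact curves there. A neighborhood of $E$ in $X$ is therefore a
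small resolution of
\[
u_1u_2=u_3^2-\phi(t)^2,
\]
where $\phi\not\equiv0$ and $\phi(0)=0$. The order of $\phi$ is the width of $E$
\cite[\S 5]{Reid}. On this neighborhood $\Omega_t$ is a unit times
$du_1\wedge du_3/u_1$. Rescaling the vanishing sphere by $\phi(t)$ shows that the
integral of $\Omega_t$ over the class of $E$ is asymptotic to a nonzero constant
times $\phi(t)$.

Both the integral of $\Omega_t$ and the charge vanish on $F$ and on $G$. Since
$H/G$ has rank one, the integral over any class $\alpha$ is $q(\alpha)/q(E)$
times the integral over $E$. Hence all charged exceptional curves have the same
width. The class of $\gamma_t$ has charge $-Nj(P)\neq0$, which gives the last
statement.
\end{proof}

For $n$ dividing $N$ and small $c\in\C$, let
\[
\ell_n(c)=\lim_{s\to0}\,(nP)(s,cs).
\]
This is a holomorphic map to the cubic $W_p$.

\begin{lem}\label{lem:moving}
We have $\delta(nP)\le m-1$ for every $n$ dividing $N$. If $m=1$ and $\ell_n(0)$
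is a smooth point of $W_p$, then $\ell_n'(0)\neq0$.
\end{lem}

\begin{proof}
The section $Q(s,cs)$ is holomorphic near $(s,c)=(0,0)$ and takes values in
$W^\circ$ there. So we can write it as $\Exp(\eta)$, where
\[
\eta(s,c)=\sum_{a,b\ge0}\eta_{a,b}\,s^ac^b
\]
and $\eta(s,0)$ is the function $\zeta'$ from the proof of Lemma~\ref{lem:log}.
After shrinking $D$ and $U$ we have $\zeta(s,t)=\eta(s,t/s)$ on
$\partial D\times U$. The form $\Omega_t$ vanishes on the holomorphic curves $Q$
and $O$, so only the cylinder contributes to $\Pi$:
\[
\Pi(t)=\pm\oint_{\partial D}\zeta(s,t)\,ds
=\pm2\pi i\sum_{b\ge1}\eta_{b-1,b}\,t^b .
\]
By Lemma~\ref{lem:width}, $\eta_{m-1,m}\neq0$.

By \eqref{equ:delta}, the number $\delta(Q)$ is the same on all lines $t=cs$ with
$c$ small. If it is positive, then $\eta(0,0)=0$ and $\eta$ is divisible by
$s^{\delta(Q)}$. Hence $\delta(Q)\le m-1$. If $\delta(nP)>0$, then
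$\delta(nP)=\delta(Q)$, because multiplication by $N/n$ multiplies the logarithm
by $N/n$. This proves the first statement.

If $m=1$, then $\eta_{0,1}\ne0$, that is, $\ell_N'(0)\neq0$. When $\ell_n(0)$ is
a smooth point we have $\ell_N=(N/n)\ell_n$ near $c=0$, and the second statement
follows.
\end{proof}

This proves the bound in (i). For part (ii) we need one more lemma. We write
$f_d$, $g_d$ and $\Delta_d$ for the homogeneous parts of degree $d$. In type
$I^*_n$ with $n\ge1$ we have $4f_2^3+27g_3^2=0$, so $f_2=-3\xi^2$ and
$g_3=2\xi^3$ for a linear form $\xi$.

\begin{lem}\label{lem:stationary}
Consider $\xi^7/\Delta_7$ in type $I_1^*$, and $g_4^3/f_3^4$ in type $IV^*$ with
$\ord f=3$, as functions of $c=t/s$. Both have derivative zero at $c=0$.
\end{lem}

\begin{proof}
Let $K=x^3+fx+g$. By Lemma~\ref{lem:width}, the family $W\to U$ has a
simultaneous resolution without base change. Its classifying map lifts to
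$\mathfrak h$, and so has derivative zero, since the Weyl group has no linear
invariants. Thus at $t=0$
\[
K_t=a_0K+a_1K_x+a_2K_s,\qquad a_i\in\C\{x,s\},
\]
where subscripts on $K$ denote partial derivatives. Replacing $s$ by $s+a_2(0)t$,
which does not affect the claim, we may assume that $a_2(0)=0$. Setting $s=0$
gives $a_0x^3+3a_1x^2=0$, so $a_1(0)=0$ as well.

In type $IV^*$, give $x$ weight $4$ and $s$ weight $3$. Every term on the right
has weight at least $11$. So $s^2x$ and $s^3$ do not occur in $K_t$. This says
that $f_3(1,c)$ and $g_4(1,c)$ have derivative zero at $c=0$.

In type $I_1^*$, every term on the right has degree at least $3$. So $st$ does
not occur in $f_2$, and $\xi$ is a multiple of $s$. Let $x_\pm=\pm\sqrt{-f/3}$ be
the roots of $K_x$. Then $\Delta=27K(x_+)K(x_-)$. At $t=0$ the functions $x_\pm$
are holomorphic in $s$ and vanish at $s=0$, and
\[
\partial_t\log K(x_\pm)=a_0+a_2\,\partial_s\log K(x_\pm),
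\]
with $a_0$ and $a_2$ evaluated at $(x_\pm,s)$. The right hand side has no pole at
$s=0$. Hence neither does $\partial_t\log\Delta$, and $s^6t$ does not occur in
$\Delta_7$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:RT}(ii)]
Let $x,y$ be the coordinates of $P$ on $C_0$, let $w=3x^2+f$, and let $v$ denote
the order in $s$. Formula \eqref{equ:RT2} says that
$(v(x),v(y),v(w))=\tau_H(P)$. Note that these three orders are the same on all
lines $t=cs$ with $c$ small.

By Lemma~\ref{lem:moving}, the sections $P$, $2P$, $3P$ and $4P$ do not meet $O$
on $S_0$. Since $\psi_2=2y$, formula \eqref{equ:local-height} gives
\begin{equation}\label{equ:y}
2v(y)=4T_H(P)-T_H(2P),
\end{equation}
and the same formula holds with $2P$ in place of $P$. The value of $v(y)$ given
by \eqref{equ:y} is the middle entry of $\tau_H(P)$ in every case. To find $v(x)$
and $v(w)$ we use the duplication formulas. With $\kappa=w/(2y)$, they read
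\begin{equation}\label{equ:duplication}
x(2P)=\kappa^2-2x,\qquad y(2P)=-y-\kappa(\kappa^2-3x).
\end{equation}

\begin{itemize}
\item \emph{The identity component.} The map $\ell_1$ is not constant, by
Lemma~\ref{lem:moving}. Each of $x$, $y$ and $w$ has only finitely many zeros on
$W_p$, so all three orders are zero. In the remaining cases $P$ passes through
the singular point of $W_p$.

\item \emph{Type $I_n$.} The node is a point $(x_0,0)$ with $x_0\ne0$, so
$v(x)=0$. We must show that $v(\kappa)=0$. By \eqref{equ:duplication},
$v(\kappa)\ge0$. If $v(\kappa)>0$, then $\ell_2(c)$ has $x$-coordinate $-2x_0$
for all small $c$. It is then a constant smooth point of $W_p$, which contradicts
Lemma~\ref{lem:moving}.

\item \emph{Type $I^*_{n-4}$.} The value of $x/s$ at $s=0$ is a root of the cubic
$u^3+f_2(1,0)u+g_3(1,0)$. Since $g_3(1,0)\neq0$, we have $v(x)=1$. By Tate's
algorithm \cite[IV.9]{Sil2}, the root is simple if $n=4$ or if $P$ meets the near
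component. In that case $v(w)=2$.

Suppose that $n\ge5$ and that $P$ meets a far component, so that the root is
$\xi(1,0)$. If $n$ is even, then $2P$ meets the identity component. So $x(2P)$ is
a unit, $v(\kappa)=0$, and $v(w)=n/2$.

If $n$ is odd, we must show that $v(\kappa)=1$. The section $2P$ meets the near
component, so $v(x(2P))=1$ and $v(y(2P))=2$. By \eqref{equ:duplication},
$v(\kappa)\ge1$ and $v(\kappa^2-3x)=1$. For $n\ge7$ we have $v(y)\ge3$, and the
formula for $y(2P)$ forces $v(\kappa)=1$.

Let $n=5$, and suppose that $v(\kappa)\geq2$, so that $v(w)\ge4$. Then
\[
y(2P)=-y+O(s^3),\qquad 3x(2P)^2+f=9x^2+O(s^3).
\]
The identity
\[
\Delta=108x^3y^2-36x^2w^2+4w^3+27(y^2-xw)^2
\]
shows that $\Delta=108x^3y^2+O(s^8)$. Doubling again, we find that the
$x$-coordinate of $\ell_4(c)$ is
\[
\lim_{s\to0}\frac{81x^4}{4y^2}=3^7\,\frac{\xi(1,c)^7}{\Delta_7(1,c)} .
\]
This is finite and nonzero, so $\ell_4(0)$ is a smooth point of $W_p$ at which
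$x$ is a local coordinate. Lemma~\ref{lem:stationary} now gives $\ell_4'(0)=0$,
which contradicts Lemma~\ref{lem:moving}.

\item \emph{Type $IV^*$.} Since $v(y)=2$, the Weierstrass equation gives
$v(x)\ge2$. Hence $v(w)=v(f)=3$ and $v(\kappa)=1$. Suppose that $v(x)\ge3$. By
\eqref{equ:duplication},
\[
x(2P)-x=\kappa^2+O(s^3),\qquad y(2P)-y=-2y+O(s^3).
\]
Adding $P$ and $2P$, we find that the $x$-coordinate of $\ell_3(c)$ is
\[
\lim_{s\to0}\frac{4y^2}{\kappa^4}=64\,\frac{g_4(1,c)^3}{f_3(1,c)^4}.
\]
As before, Lemmas \ref{lem:moving} and \ref{lem:stationary} give a contradiction.
So $v(x)=2$.

\item \emph{Type $III^*$.} Since $v(y)=3$, the Weierstrass equation gives
$v(x)\geq2$ and $v(fx+g)\ge6$. As $v(f)=3$ and $v(g)=5$, we get $v(x)=2$ and
$v(w)=3$.\qedhere
\end{itemize}
\end{proof}

The following proposition shows that every pair $(m,\delta)$ occurs, and so
completes the proof of Theorem~\ref{thm:RT}.

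\begin{prop}
Let $0\le\delta\le m-1$. There is a section at a point of type $I_2$, with $G=0$,
charge $q=\pm2$ and width $m$, for which $T_H(P)=0$ and $\ord\zh=1+\delta$.
\end{prop}

\begin{proof}
Let $s_1,s_2$ be coordinates on $B$, and put
\[
a=s_1+s_2^m,\qquad b=s_1-s_2^m,\qquad \theta=\exp(s_1^\delta),
\]
where $s_1^0=1$. Let $W$ be the Tate curve with parameter $ab$
\cite[Chapter V]{Sil2}. The origin has type $I_2$, and $G=0$. The singularity of
$W$ is $u_1u_2=s_1^2-s_2^{2m}$, whose small resolution has width $m$.

Let $P$ be the point with Tate coordinate $u=\theta a/b$. Both $abu$ and $ab/u$
are holomorphic and vanish at $p$, so the Tate series show that $P$ is a rational
section. Its $x$-coordinate is
\[
\frac{u}{(1-u)^2}=\frac{\theta ab}{(b-\theta a)^2}
\]
plus a holomorphic function. Therefore
\[
\zh=b-\theta a=(1-\theta)s_1-(1+\theta)s_2^m,\qquad
\xh\equiv\theta ab\pmod{\zh^2}.
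\]
It follows that $\ord\zh=1+\delta$ and $\min(\ord\xh,2\ord\zh)=2$. On a general
line $u$ is a unit, so $T_H(P)=0$. Theorem~\ref{thm:charges} now gives $q^2=4$.
\end{proof}

Finally, types $III$ and $IV$ cannot be included in Theorem~\ref{thm:RT}(ii).
Consider
\begin{align*}
y^2&=x^3+s_1x+s_2^2, & P&=(0,s_2),\\
y^2&=(x-s_1)^2(x+2s_1)+s_2^2, & P&=(s_1,s_2).
\end{align*}
These have types $III$ and $IV$, with enhancements $0\subset A_1$ and
$A_1\subset A_2$. Their singularities are $u_1u_2=u_3u_4$ and
$u_1u_2=u_3^2u_4$, so $m=1$. Theorem~\ref{thm:charges} gives $q=\pm1$ and
$q=\pm\frac12$. But $\xh=0$ in the first example and $\wh=0$ in the second, so
\eqref{equ:RT2} fails in both.

\end{document}
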